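\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\F}{{\mathcal F}}

\begin{document}

\title[A short proof of a quenched invariance principle]{A short proof of the quenched invariance principle under the Hannan condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Cuny and Voln\'y: under the Hannan condition, the conditionally centered sums of a stationary process admit a quenched martingale approximation and obey the quenched weak invariance principle. A weighted Cauchy--Schwarz inequality gathers the projections of the process into one integrable function, to which the ergodic theorem applies.
\end{abstract}

\maketitle

\section{Introduction and results}

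Let $\theta$ be an ergodic automorphism of a probability space $(X,\A,\mu)$, and write $Uh=h\circ\theta$. Fix a $\sigma$-algebra $\F_0\subset\A$ contained in $\theta^{-1}\F_0$. The $\sigma$-algebras $\F_n=\theta^{-n}\F_0$ then increase with $n\in\mathbb Z$, and we call their intersection $\F_{-\infty}$. Put $\E_n=\E(\cdot\,|\F_n)$ and $P_n=\E_n-\E_{n-1}$.

\medskip

As in \cite{CV}, we suppose given a regular version $(\mu_x)_{x\in X}$ of the conditional probability with respect to $\F_0$. A limit theorem is \emph{quenched} if it holds under $\mu_x$ for $\mu$-almost every $x$.

\medskip

Throughout, $f\in L^2(\mu)$ is $\F_0$-measurable and $f_i=P_0U^if$. The \emph{Hannan condition} reads
\begin{equation}\label{Hannan}
\sum_{i\ge0}\|f_i\|_2<\infty .
\end{equation}
Set $S_n=\sum_{k=1}^nU^kf$ and $\bar S_n=S_n-\E_0(S_n)$. For $t\in[0,1]$, let $S_n(t)$ and $\bar S_n(t)$ be the polygonal lines with values $S_k$ and $\bar S_k$ at $t=k/n$, $0\le k\le n$.

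\medskip

When $\E_{-\infty}(f)=0$, condition \eqref{Hannan} yields the CLT and the weak invariance principle (WIP) under $\mu$, see \cite{H} and \cite{DMV}. The CLT for $S_n$ need not be quenched \cite{VW1}, whereas the one for $\bar S_n$ is \cite{VW2,CP}. The functional statement, which we reprove here, is due to Cuny and Voln\'y \cite{CV}.

\begin{theo}\label{theo}
Assume \eqref{Hannan} and put $m=\sum_{i\ge0}f_i$. Then $M_n=\sum_{j=1}^nU^jm$ is a martingale with stationary ergodic increments, and
\begin{equation}\label{approx}
\E_0\big(\max_{1\le n\le N}(\bar S_n-M_n)^2\big)=o(N)\qquad\mu\text{-a.s.}
\end{equation}
Moreover $\E(\bar S_n^2)/n\to\sigma^2:=\E(m^2)$, and also $\E(S_n^2)/n\to\sigma^2$ if $\E_{-\infty}(f)=0$. Finally, for $\mu$-almost every $x$ and all bounded continuous $\varphi$ on $(C[0,1],\|\cdot\|_\infty)$,
\begin{equation}\label{WIP}
\int_X\varphi\big(\bar S_n(\cdot)/\sqrt n\big)\,d\mu_x\underset{n\to\infty}{\longrightarrow}\E(\varphi(\sigma W)),
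\end{equation}
where $W$ is a standard Brownian motion.
\end{theo}

\begin{cor}\label{cor}
If $\sum_{n\ge1}\|\E_0(U^nf)\|_2/\sqrt n<\infty$, then \eqref{Hannan} holds, and Theorem~\ref{theo} remains valid with $\bar S_n$ replaced by $S_n$.
\end{cor}

In the arXiv version of \cite{CV}, the last sentence of the theorem is printed without the bars. The abstract and the corollary there show that centered sums are meant. Without centering, \eqref{WIP} is false by \cite{VW1}, and $\E(S_n^2)/n$ is unbounded for $f=1$.

\medskip

The proof in \cite{CV} goes through a martingale--coboundary decomposition with three error terms. It attaches an ergodic maximal function to each $f_i$, sums these functions in the Banach space weak $L^2$, and extracts subsequences twice. The later extension to random fields \cite{RZ} follows the same plan. We need none of these steps. We write $\bar S_n$ as a sum of delayed martingales, bound the effect of the delays pointwise, and control all the long delays at once by the single integrable function $\sum_{i\ge r}f_i^2/\|f_i\|_2$.

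\medskip

The ingredients are not new. The operator $Q$ and the identity \eqref{sum} below appear in \cite{CV}, and the majorant $\sum_i|f_i|$ in \cite{VW2}. Combining a weighted Cauchy--Schwarz inequality with Doob's inequality is McLeish's device for mixingales \cite{M75}; see \cite{MPU} for related inequalities in the stationary theory. The simplification comes from using this device conditionally on $\F_0$, so that the sum over $i$ is taken \emph{before} any ergodic theorem is invoked.

\section{Proof of the results}

Since $U\E_n=\E_{n+1}U$, we have $UP_n=P_{n+1}U$, and the operator $Q=\E_0U$ satisfies $Q^j=\E_0U^j$ for $j\ge1$. We start with some standard facts (for the first two, compare \cite[Lemma 7.1]{DMP}).

\medskip

The Dunford--Schwartz ergodic theorem \cite[Theorem VIII.6.6]{DS} says that the Ces\`aro averages of a linear contraction of both $L^1$ and $L^\infty$ converge almost surely on every integrable function. Applied to $Q$, it gives, for $g\in L^1$,
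\begin{equation}\label{erg}
\frac1N\sum_{j=1}^NQ^jg\longrightarrow\E(g)\qquad\mu\text{-a.s.}
\end{equation}
The limit is $\E(g)$ because the left side equals $\E_0(\frac1N\sum_{j=1}^NU^jg)$, which tends to $\E(g)$ in $L^1$ by ergodicity of $\theta$. It follows that, for $h\in L^2$,
\begin{equation}\label{max}
\E_0\big(\max_{1\le j\le N}U^jh^2\big)=o(N)\qquad\mu\text{-a.s.}
\end{equation}
Indeed, the left side is at most $K+\sum_{j=1}^NQ^j((h^2-K)^+)$ for each $K\in\mathbb N$, and $\E((h^2-K)^+)\to0$ as $K\to\infty$.

\medskip

For $d\in P_0L^2$, the sums $M_n(d)=\sum_{j=1}^nU^jd$ form an $(\F_n)_{n\ge0}$-martingale. We let $M_n(d)=0$ for $n\le0$, and $M_N^*(d)=\max_{n\le N}|M_n(d)|$. Doob's $L^2$ inequality, applied to $\mathbf 1_BM_n(d)$ for $B\in\F_0$, gives
\begin{equation}\label{Doob}
\E_0\big(M_N^*(d)^2\big)\le4\,\E_0\big(M_N(d)^2\big)=4\sum_{j=1}^NQ^j(d^2).
\end{equation}

Write $\delta_r=\sum_{i\ge r}\|f_i\|_2$.

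\begin{lem}\label{lem}
Under \eqref{Hannan}, for every $r\ge0$,
$$
\limsup_{N\to\infty}\frac1N\,\E_0\Big(\Big(\sum_{i\ge r}M_N^*(f_i)\Big)^2\Big)\le4\delta_r^2\qquad\mu\text{-a.s.}
$$
\end{lem}

\noindent{\bf Proof.} Discard the indices with $f_i=0$ and put $g=\sum_{i\ge r}f_i^2/\|f_i\|_2$, so that $\E(g)=\delta_r$. By the Cauchy--Schwarz inequality, \eqref{Doob} and monotone convergence,
$$
\E_0\Big(\Big(\sum_{i\ge r}M_N^*(f_i)\Big)^2\Big)
\le\delta_r\sum_{i\ge r}\frac{\E_0(M_N^*(f_i)^2)}{\|f_i\|_2}
\le4\delta_r\sum_{j=1}^NQ^jg .
$$
Divide by $N$ and apply \eqref{erg}. \hfill$\square$

\bigskip

\noindent{\bf Proof of Theorem \ref{theo}.} By \eqref{Hannan}, $h=\sum_{i\ge0}|f_i|$ is in $L^2$. Hence the series defining $m$ converges almost surely and in $L^2$, and $m\in P_0L^2$. Thus $M_n=M_n(m)=\sum_{i\ge0}M_n(f_i)$ is a martingale with stationary ergodic increments.

\medskip

\emph{The approximation.} Summing $U^kf-\E_0(U^kf)=\sum_{j=1}^kP_jU^kf=\sum_{j=1}^kU^jf_{k-j}$ over $1\le k\le n$, we get
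\begin{equation}\label{sum}
\bar S_n=\sum_{j=1}^nU^j(f_0+\dots+f_{n-j})=\sum_{i\ge0}M_{n-i}(f_i).
\end{equation}
Therefore
$$
M_n-\bar S_n=\sum_{i\ge0}\big(M_n(f_i)-M_{n-i}(f_i)\big).
$$
Let $r\ge1$ and $1\le n\le N$. The terms with $i<r$ involve $U^jf_i$ only for $\max(0,n-r)<j\le n$, so together they contribute at most $r\max_{1\le j\le N}U^jh$ in absolute value. Each remaining term is bounded by $2M_N^*(f_i)$. Hence
$$
\max_{1\le n\le N}|M_n-\bar S_n|\le r\max_{1\le j\le N}U^jh+2\sum_{i\ge r}M_N^*(f_i).
$$
Square, using $(a+b)^2\le2a^2+2b^2$, and take $\E_0$. By \eqref{max} and Lemma~\ref{lem},
$$
\limsup_{N\to\infty}\frac1N\,\E_0\big(\max_{1\le n\le N}(M_n-\bar S_n)^2\big)\le32\,\delta_r^2\qquad\mu\text{-a.s.}
$$
Since $\delta_r\to0$, this proves \eqref{approx}.

\medskip

\emph{The variance.} The terms of the first sum in \eqref{sum} are orthogonal, so
$$
\frac{\E(\bar S_n^2)}n=\frac1n\sum_{k=0}^{n-1}\|f_0+\dots+f_k\|_2^2\longrightarrow\sigma^2 .
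$$
If $\E_{-\infty}(f)=0$, then $\E_0(S_n)=\sum_{l\ge0}P_{-l}S_n$, and
$$
\E(S_n^2)-\E(\bar S_n^2)=\sum_{l\ge0}\|P_{-l}S_n\|_2^2
\le\sum_{l\ge0}\Big(\sum_{k=1}^n\|f_{k+l}\|_2\Big)^2\le\delta_0\sum_{k=1}^n\delta_k=o(n).
$$

\emph{The invariance principle.} Let $M_n(\cdot)$ be the polygonal line through the points $(k/n,M_k)$. By \eqref{approx}, for almost every $x$, the uniform distance between $\bar S_n(\cdot)/\sqrt n$ and $M_n(\cdot)/\sqrt n$ tends to $0$ in $L^2(\mu_x)$. So it suffices to have the quenched WIP for $(M_n)$. This is well known \cite[p.~520]{DL}. For completeness we include the argument, which parallels that of \cite{VW2} for the CLT. We may assume $\sigma>0$, since otherwise $M_n=0$.

We use the following case of McLeish's theorem \cite[Theorem 3.2]{M74}. If square integrable martingale differences $(\xi_j)_{j\ge1}$ satisfy
$$
\frac1n\,\E\big(\max_{j\le n}\xi_j^2\big)\to0
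\qquad\text{and}\qquad
\frac1n\sum_{j=1}^n\xi_j^2\to\sigma^2\quad\text{a.s.},
$$
then $(n^{-1/2}\sum_{j\le nt}\xi_j)_{0\le t\le1}$ converges in law to $\sigma W$. By the first condition, the polygonal version then converges in $C[0,1]$.

Take $\xi_j=U^jm$. For almost every $x$, these variables lie in $L^2(\mu_x)$, and $\int_B\xi_j\,d\mu_x=\E_0(\mathbf 1_B\xi_j)(x)=0$ for all $j$ and all $B$ in a fixed countable algebra generating $\sigma(\xi_1,\dots,\xi_{j-1})$. They are thus martingale differences under $\mu_x$. The first condition holds under $\mu_x$ by \eqref{max}. The second holds by Birkhoff's theorem, because a $\mu$-null set is $\mu_x$-null for almost every $x$. We have excluded countably many null sets of points $x$, none depending on $\varphi$, and \eqref{WIP} follows. \hfill$\square$

\bigskip

\noindent{\bf Proof of Corollary \ref{cor}.} The reduction to Theorem~\ref{theo} is that of \cite{CP,CV}; here are the details. We have
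$$
\|\E_0(U^nf)\|_2^2=\|\E_{-n}(f)\|_2^2=\|\E_{-\infty}(f)\|_2^2+\sum_{i\ge n}\|f_i\|_2^2 .
$$
The hypothesis therefore forces $\E_{-\infty}(f)=0$. By the Cauchy--Schwarz inequality and $\sum_{i\ge n}i^{-2}\le2/n$,
$$
\sum_{i\ge1}\|f_i\|_2=\sum_{n\ge1}\sum_{i\ge n}\frac{\|f_i\|_2}{i}\le\sum_{n\ge1}\sqrt{2/n}\;\|\E_0(U^nf)\|_2<\infty ,
$$
which is \eqref{Hannan}. Next, $\sum_n|\E_0(U^nf)|/\sqrt n$ is almost surely finite, so Kronecker's lemma gives $\max_{n\le N}|\E_0(S_n)|=o(\sqrt N)$ almost surely. This maximum is $\F_0$-measurable. Hence \eqref{approx} holds for $S_n$, and \eqref{WIP} for $S_n(\cdot)$ follows as before. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{CP} C. Cuny and M. Peligrad, \emph{Central limit theorem started at a point for stationary processes and additive functionals of reversible Markov chains}, J. Theoret. Probab. 25 (2012), 171--188.

\bibitem{CV} C. Cuny and D. Voln\'y, \emph{A quenched invariance principle for stationary processes}, ALEA Lat. Am. J. Probab. Math. Stat. 10 (2013), 107--115; arXiv:1202.4875.

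\bibitem{DMP} J. Dedecker, F. Merlev\`ede and M. Peligrad, \emph{A quenched weak invariance principle}, Ann. Inst. Henri Poincar\'e Probab. Stat. 50 (2014), 872--898.

\bibitem{DMV} J. Dedecker, F. Merlev\`ede and D. Voln\'y, \emph{On the weak invariance principle for non-adapted sequences under projective criteria}, J. Theoret. Probab. 20 (2007), 971--1004.

\bibitem{DL} Y. Derriennic and M. Lin, \emph{The central limit theorem for Markov chains with normal transition operators, started at a point}, Probab. Theory Related Fields 119 (2001), 508--528.

\bibitem{DS} N. Dunford and J. T. Schwartz, Linear Operators, Part I, Interscience, New York, 1958.

\bibitem{H} E. J. Hannan, \emph{Central limit theorems for time series regression}, Z. Wahrscheinlichkeitstheorie und Verw. Gebiete 26 (1973), 157--170.

\bibitem{M74} D. L. McLeish, \emph{Dependent central limit theorems and invariance principles}, Ann. Probab. 2 (1974), 620--628.

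\bibitem{M75} D. L. McLeish, \emph{A maximal inequality and dependent strong laws}, Ann. Probab. 3 (1975), 829--839.

\bibitem{MPU} F. Merlev\`ede, M. Peligrad and S. Utev, \emph{Recent advances in invariance principles for stationary sequences}, Probab. Surv. 3 (2006), 1--36.

\bibitem{RZ} L. Reding and N. Zhang, \emph{On the quenched functional central limit theorem for stationary random fields under projective criteria}, arXiv:2106.01672.

\bibitem{VW1} D. Voln\'y and M. Woodroofe, \emph{An example of non-quenched convergence in the conditional central limit theorem for partial sums of a linear process}, in Dependence in Probability, Analysis and Number Theory, Kendrick Press, 2010, 317--323.

\bibitem{VW2} D. Voln\'y and M. Woodroofe, \emph{Quenched central limit theorems for sums of stationary processes}, arXiv:1006.1795.

\end{thebibliography}
\end{document}
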